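\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\hr{{\tilde\alpha}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title{Divided differences and the projective dimension of
deformed Weyl arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abe and Faenzi: in simply laced type,
the logarithmic derivations of the cone over $\A_{\Phi^+}^{[-k,k+2]}$ form a
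module of projective dimension one. Generators are obtained by applying
divided differences to one derivation of the extended Shi arrangement, whose
freeness is the only result on arrangements that we use. The argument also
covers the Linial arrangement, and it gives the minimal free resolution,
which is linear, in all types $ADE$.
\end{abstract}

\section{Introduction}

We work over a field $\K$ of characteristic zero. Fix a simply laced root
system $\Phi$ of rank $\ell$ with positive roots $\Phi^+$. We regard roots as
linear forms on $V=\K^\ell$, so that $V^*=\K\otimes\Z\Phi$, and we put
$S=\Sym(V^*)[z]$. For $\alpha\in\Phi$ and $j\in\Z$, let $H_{\alpha,j}$ be the
hyperplane $\alpha=jz$ of $V\oplus\K$. Given integers $a\le b$, the cone over
the corresponding \textbf{deformation of the Weyl arrangement} is
$$
c\A^{[a,b]}_{\Phi^+}:=\{\{z=0\}\}\cup
\{H_{\alpha,j}\mid \alpha\in\Phi^+,\ a\le j\le b\}.
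$$

\begin{define}
A derivation $\theta\in\Der S$ is \textbf{tangent} to the hyperplane defined
by a linear form $f$ if $f$ divides $\theta(f)$. The \textbf{logarithmic
derivation module} $D(\A)$ of an arrangement $\A$ consists of the derivations
tangent to every $H\in\A$.
\end{define}

Yoshinaga \cite{Y} proved that this module is free for the extended Catalan
and Shi arrangements, given by the intervals $[-k,k]$ and $[-k,k+1]$. For the
next interval, $[-k,k+2]$, Abe, Faenzi and Vall\`es \cite{AFV} found
projective dimension one in type $A_2$ and conjectured the same for other
root systems, see \cite[Conjecture 1.2]{AF}. Abe and Faenzi settled the
simply laced case for $k\ge0$ in \cite[Theorem 1.4]{AF}. Our first purpose is
to prove their theorem more simply. The value $k=-1$, which gives the Linial
arrangement, needs no extra work.

\begin{theorem}\label{main}
Let $k\ge-1$, and let $\Phi$ be a simply laced root system, possibly
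reducible, which is not of type $A_1^\ell$. Then
$\pd_S D(c\A^{[-k,k+2]}_{\Phi^+})=1$.
\end{theorem}

Type $A_1^\ell$ has to be left out, here as well as in
\cite[Theorem 1.4]{AF}, because the module is then free.

As in \cite{AF}, we reach the arrangement by deleting one hyperplane for each
positive root from an extended Shi arrangement, in order of decreasing
height. The difficulty is to show that at every step some derivation attains
Terao's polynomial $B$. In \cite{AF} this is deduced from Abe's surjection
theorem \cite[Theorem 3.2]{A}. Its hypothesis, local freeness in codimension
three, is checked by a case analysis in type $A_3$, together with Stanley's
freeness criterion and Terao's deletion theorem. Non-freeness is then
imported from \cite{AFV}.

Here we write down the required derivations instead. With $\Delta_H$ the
divided difference across $H$, and $\theta$ a suitable basis element for the
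Shi arrangement, they are
$$
\varphi_{\hr}=\Delta_{H_{\hr,1}}\theta,\qquad
\varphi_\alpha=(\sigma-(k+2)z)\,\Delta_{H_{\sigma,0}}\varphi_{\alpha+\sigma},
$$
where $\hr$ is the highest root and $\sigma$ is a simple root. No
localization has to be examined, and non-freeness follows by counting the
$\varphi_\alpha$.

Divided differences of polynomials go back to \cite{BGG,De}. The closest use
of them for derivations is due to Suyama \cite[\S5]{Su}. He builds bases of
the Shi arrangement from a Catalan derivation by a ``corrected reflection''
in $H_{\hr,1}$ followed by corrected simple reflections, and he traces the
second step to \cite{AT,W}. Our recursion has the same pattern, and the
parity argument of Lemma \ref{difference} also appears in his paper. What we
add is the application to a non-free arrangement, one degree below the Shi
exponents, through the triangularity in Proposition \ref{generators}.

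Our second purpose is to determine the graded Betti numbers. If $\A$ contains
$\{z=0\}$, put $D_0(\A):=\{\theta\in D(\A)\mid\theta(z)=0\}$. Subtracting
$(\theta(z)/z)\theta_E$ from $\theta$, where $\theta_E$ is the Euler
derivation, shows that
$$
D(\A)=S\theta_E\oplus D_0(\A).
$$
So $D_0(\A)$ has the same projective dimension as $D(\A)$, and it is
isomorphic to the module with the same name in \cite{AF}.

\begin{theorem}\label{linear}
Let $\Phi$ be irreducible and simply laced, with Coxeter number $h$. Let
$k\ge-1$, $n=|\Phi^+|$ and $d=(k+2)h$. Then there is a minimal graded free
resolution
$$
0\to S[-d]^{n-\ell}\to S[-d+1]^{n}\to D_0(c\A^{[-k,k+2]}_{\Phi^+})\to0.
$$
\end{theorem}

For $k\ge0$, this was known in type $A_2$ by \cite{AFV} and in type $A_3$ by
\cite[Theorem 1.5]{AF}. To our knowledge the general statement is new.

In \S\ref{section:background} we recall the standard facts that we need and
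introduce $\Delta_H$. Theorem \ref{main} is proved in
\S\ref{section:simply-laced}, and Theorem \ref{linear} in
\S\ref{section:linear}.

\section{Background and a basic lemma}\label{section:background}

From now on every derivation satisfies $\theta(z)=0$. Such derivations form
the free module $S\otimes V$ of rank $\ell$, graded by the degree of the
coefficients. One of them is tangent to $H_{\alpha,j}$ exactly when
$\alpha-jz$ divides $\theta(\alpha)$. We write $\partial_v$ for the constant
derivation given by $v\in V$, and $Q(\A)$ for the product of the linear forms
defining $\A$. Thus $Q(\A)\partial_v\in D_0(\A)$.

\subsection{Roots and Shi arrangements}

Unless stated otherwise, $\Phi$ is irreducible, with highest root $\hr$ and
Coxeter number $h=\hgt\hr+1$. We normalize the inner product by
$(\alpha,\alpha)=2$ for $\alpha\in\Phi$. The following facts are classical,
see \cite[Ch.~VI, \S1]{Bo}.

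\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For roots $\beta\ne\pm\alpha$ we have
$(\alpha,\beta)\in\{0,\pm1\}$, and $\alpha-\beta$ is a root if and only if
$(\alpha,\beta)=1$. The reflection in a simple root $\sigma$ permutes
$\Phi^+\setminus\{\sigma\}$, changing heights by at most one.
\item\label{R2} If $\alpha\in\Phi^+\setminus\{\hr\}$, then
$(\alpha,\hr)\in\{0,1\}$, and $(\alpha,\sigma)=-1$ for some simple root
$\sigma$.
\item\label{R3} Each root is the sum of exactly $h-2$ unordered pairs of
roots.
\end{enumerate}
For \ref{R3} it is enough to consider $\hr$, as all roots are conjugate.
Since $\sum_{\beta\in\Phi^+}(\beta,\hr)=2\hgt\hr=2h-2$, there are $2h-4$
roots $\beta$ with $(\beta,\hr)=1$, and they are paired off by
$\beta\mapsto\hr-\beta$.

\begin{theorem}[{\cite[Theorem 1.2]{Y}}]\label{shi}
For $m\ge1$, the module $D_0(c\A^{[1-m,m]}_{\Phi^+})$ is isomorphic to
$S[-mh]^\ell$.
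\end{theorem}

The choice of $\K$ plays no role here, since the arrangement is defined over
$\mathbb{Q}$ and $D_0$ commutes with field extensions.

\subsection{Divided differences of derivations}

Let $H=H_{\alpha,j}$ and $a=\alpha-jz$. The \textbf{reflection} in $H$ is the
involution $s$ of the algebra $S$ given by
$$
s(z)=z,\qquad s(\lambda)=\lambda-(\lambda,\alpha)a\quad(\lambda\in V^*).
$$
It fixes $z$ and $\alpha^\perp\subset V^*$, and it sends $a$ to $-a$. It acts
on hyperplanes through their equations. The \textbf{divided difference} of a
derivation $\theta$ is
$$
\Delta_H\theta:=\frac{\theta-s\theta s}{a}.
$$

\begin{lemma}\label{difference}
Let $\theta$ be homogeneous of degree $e$ and tangent to $H$.
\begin{enumerate}[label=(\roman*)]
\item $\Delta_H\theta$ is a polynomial derivation, homogeneous of degree
$e-1$ and tangent to $H$.
\item Suppose that $\theta$ is also tangent to a hyperplane $L\ne H$. Then
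$\Delta_H\theta$ is tangent to $L$ if and only if $\theta$ is tangent to
$sL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\theta-s\theta s$, and view elements of $S$ as polynomials in $a$
over $\Sym(\alpha^\perp)[z]$. For $\lambda\in\alpha^\perp$, the polynomial
$\eta(\lambda)=\theta(\lambda)-s(\theta(\lambda))$ is odd in $a$, hence
divisible by $a$. The polynomial $\eta(a)=\theta(a)+s(\theta(a))$ is even in
$a$ and divisible by $a$, hence divisible by $a^2$. This gives (i).

In (ii), division by $a$ does not affect tangency to $L$. So $\Delta_H\theta$
is tangent to $L$ if and only if $s\theta s$ is, which means that $\theta$ is
tangent to $sL$.
\end{proof}

\section{Projective dimension in simply laced type}
\label{section:simply-laced}

Put $m=k+2\ge1$, $d=mh$, $n=|\Phi^+|$ and
$$
\A=c\A^{[2-m,m]}_{\Phi^+},\qquad \B=c\A^{[1-m,m]}_{\Phi^+},\qquad
L_\alpha=H_{\alpha,1-m}\quad(\alpha\in\Phi^+).
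$$
Thus $\A=\B\setminus\{L_\alpha\mid\alpha\in\Phi^+\}$ is the arrangement of
Theorem \ref{main}, and $D_0(\B)\cong S[-d]^\ell$. We first construct one
derivation for each deleted hyperplane. Then we show that no others are
needed.

\begin{prop}\label{generators}
For each $\alpha\in\Phi^+$ there is a homogeneous $\varphi_\alpha\in D_0(\A)$
of degree $d-1$ such that, for all $\beta\in\Phi^+$ with
$\hgt\beta\le\hgt\alpha$,
$$
\varphi_\alpha\text{ is tangent to }L_\beta\iff\beta\ne\alpha.
$$
\end{prop}

\begin{proof}
We use descending induction on the height. For $\alpha=\hr$, let $s$ be the
reflection in $H=H_{\hr,1}$. For $\beta\in\Phi^+$ we have
$$
sH_{\beta,j}=
\begin{cases}
H_{\beta,j}&\text{if }(\beta,\hr)=0,\\
H_{\hr-\beta,\,1-j}&\text{if }(\beta,\hr)=1,\\
H_{\hr,\,2-j}&\text{if }\beta=\hr.
\end{cases}
$$
So $s$ permutes $\B\setminus\{L_\hr\}$, while $sL_\hr=H_{\hr,m+1}$ is not in
$\B$. If $\hr(v)\neq0$, then $Q(\B)\partial_v\in D_0(\B)$ is not tangent to
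$sL_\hr$. As $D_0(\B)$ is generated in degree $d$, some $\theta\in D_0(\B)$
of degree $d$ is not tangent to $sL_\hr$ either. By Lemma \ref{difference},
$\varphi_\hr:=\Delta_H\theta$ is tangent to every member of
$\B\setminus\{L_\hr\}$, but not to $L_\hr$.

Now let $\alpha\ne\hr$. By \ref{R2}, choose a simple root $\sigma$ with
$(\alpha,\sigma)=-1$. Let $s$ be the reflection in $H=H_{\sigma,0}$, so that
$s\alpha=\alpha+\sigma$, and put $\psi=\varphi_{\alpha+\sigma}$. By
induction, $\psi$ is tangent to $L_\beta$ whenever $\hgt\beta\le\hgt\alpha$,
in particular to $L_\sigma$. Hence $\psi$ is tangent to the hyperplanes
$H_{\sigma,j}$ with $|j|\le m-1$, which include $H$. Define
$$
\varphi_\alpha:=(\sigma-mz)\,\Delta_H\psi.
$$
It has degree $d-1$, and Lemma \ref{difference} gives the rest, as follows.
\begin{itemize}
\item The $H_{\sigma,j}$ with $|j|\le m-1$ are permuted by $s$, so
$\varphi_\alpha$ is tangent to them, and in particular to $L_\sigma$. The
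factor $\sigma-mz$ makes it tangent to $H_{\sigma,m}$.
\item The $H_{\beta,j}\in\A$ with $\beta\in\Phi^+\setminus\{\sigma\}$ are
permuted by $s$, so $\varphi_\alpha$ is tangent to them. Thus
$\varphi_\alpha\in D_0(\A)$.
\item Let $\beta\in\Phi^+\setminus\{\sigma\}$ with $\hgt\beta\le\hgt\alpha$.
Then $\varphi_\alpha$ is tangent to $L_\beta$ if and only if $\psi$ is
tangent to $L_{s\beta}$. Since $\hgt s\beta\le\hgt(\alpha+\sigma)$ by
\ref{R1}, this holds if and only if $s\beta\ne\alpha+\sigma$, that is,
$\beta\ne\alpha$.\qedhere
\end{itemize}
\end{proof}

Let $S_\alpha=S/(\alpha+(m-1)z)$ be the coordinate ring of $L_\alpha$. The
next lemma is the argument behind Terao's polynomial $B$ (\cite{T}, see also
\cite[Proposition 4.41]{OT}), carried out in our situation.

\begin{lemma}\label{divisor}
For each $\alpha\in\Phi^+$ there is a non-zero homogeneous
$B_\alpha\in S_\alpha$ of degree $d-1$ with the following property. If
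$\theta\in D_0(\A)$ is tangent to all $L_\beta$ with $\hgt\beta<\hgt\alpha$,
then $B_\alpha$ divides $\theta(\alpha)$ in $S_\alpha$.
\end{lemma}

\begin{proof}
In $S$, the product $\prod_{j=2-m}^m(\alpha-jz)$ divides $\theta(\alpha)$.
Its image in $S_\alpha$ is a non-zero scalar multiple of $z^{2m-1}$.

Next take one of the $h-2$ decompositions $\alpha=\beta+\gamma$ from
\ref{R3}, and fix the names of the summands so that $\beta\in\Phi^+$.
Consider the $m$ pairs of integers $(i,j)$ with $i+j=1-m$ and
$$
1-m\le j\le0\quad\text{if }\gamma\in\Phi^+,\qquad\qquad
-m\le j\le-1\quad\text{if }-\gamma\in\Phi^+.
$$
For each pair, $\theta$ is tangent to $H_{\beta,i}$ and $H_{\gamma,j}$.
Indeed, in the first case $i,j\in[1-m,0]$, and both $\beta$ and $\gamma$ have
smaller height than $\alpha$. In the second case $i\in[2-m,1]$ and
$-j\in[1,m]$, so $H_{\beta,i}$ and $H_{\gamma,j}=H_{-\gamma,-j}$ belong to
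$\A$. Since $\gamma-jz=-(\beta-iz)$ in $S_\alpha$, the form $\beta-iz$
divides $\theta(\alpha)=\theta(\beta)+\theta(\gamma)$ in $S_\alpha$.

Under the identification $S_\alpha=\Sym(\alpha^\perp)[z]$, these $m(h-2)$
forms are
$$
\beta-iz=\Bigl(\beta-\frac\alpha2\Bigr)+\Bigl(\frac{1-m}2-i\Bigr)z.
$$
All the vectors $\beta-\alpha/2\in\alpha^\perp$ have square length $3/2$. So
two of them are proportional only if they are equal or opposite, and then
they come from the same decomposition. Hence our forms are pairwise
non-proportional, and none is a multiple of $z$. Let $B_\alpha$ be their
product times $z^{2m-1}$. Its degree is $m(h-2)+2m-1=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\Phi$ is irreducible. List the positive roots as
$\alpha_1,\dots,\alpha_n$ by non-increasing height, and put
$M_i=D_0(\B\setminus\{L_{\alpha_1},\dots,L_{\alpha_i}\})$. Then
$$
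S[-d]^\ell\cong M_0\subset M_1\subset\dots\subset M_n=D_0(\A).
$$
The map $M_i\to S_{\alpha_i}$, $\theta\mapsto\theta(\alpha_i)$, has kernel
$M_{i-1}$. By Lemma \ref{divisor}, its image lies in
$S_{\alpha_i}B_{\alpha_i}$. By Proposition \ref{generators},
$\varphi_{\alpha_i}$ belongs to $M_i\setminus M_{i-1}$. It has the same
degree as $B_{\alpha_i}$, so it maps to a non-zero scalar multiple of
$B_{\alpha_i}$. We obtain exact sequences
\begin{equation}\label{sequence}
0\to M_{i-1}\to M_i\to S_{\alpha_i}[-d+1]\to0\qquad(1\le i\le n).
\end{equation}
Since $M_0$ is free and $\pd_SS_{\alpha_i}=1$, it follows that
$\pd_SM_n\le1$.

By \eqref{sequence}, $M_n$ vanishes in degrees below $d-1$ and has dimension
$n$ in degree $d-1$. So it needs at least $n$ generators, while its rank is
$\ell$. If $\ell\ge2$, then $n>\ell$, so $M_n$ is not free and
$\pd_SM_n=1$. If $\ell=1$, then $M_n$ is free, generated by
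$(Q(\A)/z)\partial_v$ with $v\neq0$.

In general, let $\Phi_1,\dots,\Phi_t$ be the irreducible components of
$\Phi$, with corresponding spaces $V_i$, polynomial rings $S_i$ and
arrangements $\A_i$. Tangency to $H_{\alpha,j}$ for $\alpha\in\Phi_i$ is a
condition on the component of $\theta$ in $S\otimes V_i$ only. Hence
$$
D_0(\A)=\bigoplus_{i=1}^t S\otimes_{S_i}D_0(\A_i).
$$
Adjoining variables preserves minimal free resolutions. So $\pd_SD_0(\A)$ is
one if some $\Phi_i$ has rank at least two, and zero otherwise.
\end{proof}

\section{Linear resolution in types $ADE$}\label{section:linear}

We keep the notation of \S\ref{section:simply-laced}, with $\Phi$
irreducible. To obtain the minimal resolution, it remains to see that the
basis of $D_0(\B)$ is redundant once the $\varphi_\alpha$ are available. This
can be checked at a single point.

\begin{proof}[Proof of Theorem \ref{linear}]
Let $N\subset D_0(\A)$ be the submodule generated by the $\varphi_\alpha$. By
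\eqref{sequence} we have $D_0(\A)=D_0(\B)+N$, and the horseshoe lemma gives a
resolution
$$
0\to S[-d]^n\to S[-d]^\ell\oplus S[-d+1]^n\to D_0(\A)\to0.
$$
The block $S[-d]^n\to S[-d]^\ell$ is a constant matrix, of rank $\ell-r$,
say. Cancelling its invertible part leaves the minimal resolution
$$
0\to S[-d]^{n-\ell+r}\to S[-d]^r\oplus S[-d+1]^n\to D_0(\A)\to0,
$$
in which the block with target $S[-d]^r$ is zero. Therefore $N$, the image of
$S[-d+1]^n$, has rank $\ell-r$.

Let $p$ be the point where $z=1$ and every simple root equals $1-m$. If
$\theta\in D_0(\B)$ and $\sigma$ is simple, then $\theta(\sigma)$ vanishes at
$p\in L_\sigma$. So every element of $D_0(\B)$ vanishes at $p$. On the other
hand, $\alpha(p)=(1-m)\hgt\alpha<2-m$ for all $\alpha\in\Phi^+$, so
$Q(\A)(p)\ne0$. The values at $p$ of the derivations
$Q(\A)\partial_v\in D_0(\B)+N$ thus fill $V$, and so do the values of the
elements of $N$. Hence $N$ has rank $\ell$, and $r=0$.
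\end{proof}

\end{document}
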